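\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Backward orbits in smooth convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic self-map of a bounded convex domain with $C^{1,\alpha}$ boundary. We assume neither finite type nor Gromov hyperbolicity. We show that a repelling complex face carries a solution of Poincar\'e's equation $f(\psi(s))=\psi(\mu s)$ if and only if it satisfies Julia's inequality with constant $\mu$, if and only if it is the limit of a backward orbit with step at most $\log\mu$. We also prove a backward Denjoy--Wolff theorem on these domains, and on complete hyperbolic pseudoconvex domains of finite type in every dimension. Two examples mark the limits of the theory: uniqueness of backward orbits fails at a point of infinite type, and convergence fails in the bidisc.
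\end{abstract}

\maketitle

\section{Introduction}

In the unit ball, a repelling fixed point on the boundary, a backward orbit with bounded step and a hyperbolic pre-model are three aspects of one object. The known extensions of this fact rely on the negative curvature of the Kobayashi distance. In this paper we determine what remains of it on an arbitrary smooth convex domain.

We first fix the terminology. Let $\Omega\subset\C^q$ be a bounded convex domain with $C^{1,\alpha}$ boundary, $0<\alpha\le1$. Its Kobayashi distance is denoted by $k$. It is normalized so that on the right half-plane $\H$ we have $k_\H(s,t)=|\log(s/t)|$ for $s,t>0$. We fix $p\in\Omega$ and write $r(z):=k(p,z)$.

A {\sl face} of $\Omega$ is the intersection of $\overline\Omega$ with a complex tangent hyperplane. The faces form a partition of $\partial\Omega$, and they are points if $\Omega$ is strictly convex. We write $z_j\to F$ if the euclidean distance from $z_j$ to the face $F$ tends to zero. A {\sl horofunction at $F$} is a locally uniform limit
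$$h=\lim_{j\to\infty}\big(k(\cdot,z_j)-r(z_j)\big),\qquad z_j\to F.$$
By the Ascoli--Arzel\`a theorem, every sequence $z_j\to F$ has a subsequence defining a horofunction.

Let $f\colon\Omega\to\Omega$ be holomorphic. The {\sl dilation} $\lambda(F)$ and the {\sl displacement} $\sigma(F)$ of $f$ at $F$ are given by
$$\log\lambda(F):=\liminf_{z\to F}\big(r(z)-r(f(z))\big),\qquad \sigma(F):=\liminf_{z\to F}k(z,f(z)).$$
Thus $\log\lambda(F)\le\sigma(F)\le+\infty$. We call $F$ {\sl repelling} if $\lambda(F)>1$.

A {\sl backward orbit} is a sequence $(x_n)_{n\geq0}$ with $f(x_{n+1})=x_n$. Its {\sl step} is the limit of the non-decreasing sequence $k(x_n,x_{n+1})$. A {\sl pre-model} consists of a connected complex manifold $\Lambda$, an automorphism $\tau$ of $\Lambda$ and a holomorphic map $\ell\colon\Lambda\to\Omega$ with $f\circ\ell=\ell\circ\tau$. A {\sl Poincar\'e function at $F$ with multiplier $\mu>1$} is a holomorphic map $\psi\colon\H\to\Omega$ such that
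$$f(\psi(s))=\psi(\mu s),\qquad \forall s\in\H,$$
and such that $\psi(s)\to F$ as $s\to0$ non-tangentially. It is thus a one-dimensional hyperbolic pre-model.

The map $f$ is {\sl strongly elliptic} if its iterates converge to a point of $\Omega$. It is {\sl non-elliptic} if $r(f^n(p))\to\infty$, which on a convex domain means that $f$ has no fixed point \cite{Ab}. In the non-elliptic case all forward orbits converge to a single face $F_0$, the {\sl Denjoy--Wolff face} \cite[Theorem 5.1]{Z2}.

In the disc, Poggi-Corradini \cite{PC1} constructed backward orbits and Poincar\'e functions at boundary repelling fixed points. The convergence of backward orbits with bounded step is due to Bracci \cite{Br} and Poggi-Corradini \cite{PC2}. Ostapyuk \cite{Os} and Abate--Raissy \cite{AR} extended the construction to isolated fixed points in the ball and in strongly convex domains. Arosio and Guerini \cite{AG} removed the isolation hypothesis in the ball. They also proved that two backward orbits with bounded step converging to the same repelling point stay at bounded distance, so that the point has a unique canonical pre-model. The same holds in strongly convex domains \cite{AAG}.

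The most general results known to us are those of Arosio, Fiacchi, Guerini and Karlsson \cite{AFGK}, who proved existence and convergence of backward orbits in proper geodesic Gromov hyperbolic spaces. A convex domain with $C^\infty$ boundary is Gromov hyperbolic exactly when it has finite type \cite{Z1}. So, while the forward theory is available on all smooth convex domains, the following questions remained.
\begin{enumerate}
\item Without finite type, does Julia's inequality at a repelling face produce a backward orbit and a pre-model, and with which multiplier?
\item Do backward orbits with bounded step still converge?
\item Are they still unique up to bounded distance?
\end{enumerate}
Our main result answers the first question with no loss in the constant.

\begin{theorem}\label{main}
Let $\Omega\subset\C^q$ be a bounded convex domain with $C^{1,\alpha}$ boundary, let $f\colon\Omega\to\Omega$ be holomorphic, and let $F$ be a repelling face. For every real number $\mu>1$ the following are equivalent:
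\begin{enumerate}
\item some horofunction $h$ at $F$ satisfies Julia's inequality $h\circ f\le h+\log\mu$,
\item $\sigma(F)\le\log\mu$,
\item some backward orbit with step at most $\log\mu$ converges to $F$,
\item there exists a Poincar\'e function $\psi$ at $F$ with multiplier $\mu$.
\end{enumerate}
For the least admissible value, $\log\mu=\sigma(F)$, every such $\psi$ is asymptotically a complex geodesic:
\begin{equation}\label{isom}
\lim_{t\to0^+}k(\psi(ts),\psi(ts'))=k_\H(s,s'),\qquad\forall s,s'\in\H.
\end{equation}
\end{theorem}

To compare this with the classical setting, assume that $1<\lambda(F)<\infty$ is attained along a sequence $z_j\to F$ such that $(z_j)$ and $(f(z_j))$ define the same horofunction. Letting $j\to\infty$ in $k(f(z),f(z_j))\le k(z,z_j)$ gives (1) with $\mu=\lambda(F)$, and hence $\sigma(F)=\log\lambda(F)$. This is the situation at a boundary repelling fixed point of the ball, or of a convex domain of finite type, since there each boundary point has only one horofunction \cite{AFGG}. Theorem \ref{main} therefore contains \cite[Theorem 2]{AG}. On a general domain we do not know whether a finite $\sigma(F)$ must equal $\log\lambda(F)$.

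The second question also has a positive answer, and not only for convex domains.

\begin{theorem}\label{dw}
Let $\Omega$ be as in Theorem \ref{main}, and let $f\colon\Omega\to\Omega$ be holomorphic and either strongly elliptic or non-elliptic.
\begin{enumerate}
\item Every non-constant backward orbit with bounded step converges to a face.
\item A face $F$ which is not the Denjoy--Wolff face is the limit of such an orbit if and only if $\sigma(F)<\infty$. In this case the least possible step is $\sigma(F)$, and it is attained.
\end{enumerate}
The same statements hold, with boundary points in place of faces, on every smoothly bounded pseudoconvex domain of finite type in $\C^q$ whose Kobayashi distance is complete.
\end{theorem}

As in \cite{AFGK}, the remaining (weakly elliptic) maps are not covered by the convergence statement. The answer to the third question is negative.

\begin{proposition}\label{flower}
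Let $m\ge1$. The domain
$$\Omega:=\big\{(z,w)\in\C^2\colon |z|^2+\exp(2-|w|^{-m})<1\big\}$$
is strictly convex with $C^\infty$ boundary, and
$$f(z,w):=\big(z^2,\;zw(1-w^m\log2)^{-1/m}\big)$$
is a strongly elliptic self-map of $\Omega$. The point $(1,0)$ is repelling, with $\sigma=\log\lambda=\log2$. It is the limit of $m+1$ backward orbits with bounded step whose mutual Kobayashi distances tend to infinity.
\end{proposition}

Two orbits coming from one pre-model satisfy $k(\ell(\tau^{-n}a),\ell(\tau^{-n}b))\le k_\Lambda(a,b)$. Hence no pre-model carries two of these orbits, and the universal pre-model of \cite[Theorem 1]{AG} has no counterpart at $(1,0)$.

Finally, Theorem \ref{dw} needs some regularity of the boundary. Herv\'e \cite{He} proved that the forward orbits of a fixed point free self-map of the bidisc accumulate on one face. Backward orbits behave differently.

\begin{proposition}\label{bidisc}
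There exist a strongly elliptic holomorphic self-map of the bidisc and a backward orbit with bounded step whose limit set is not contained in any convex subset of the boundary.
\end{proposition}

In \cite{PC1,Os,AG} one first builds an orbit, starting from radial points whose displacement is controlled by the Julia--Wolff--Carath\'eodory theorem, and then derives the pre-model. That control is not available here, so we go in the opposite direction. We solve a perturbed Poincar\'e equation by the Schauder--Tychonoff theorem, in a convex set of analytic discs which is invariant because of Julia's inequality. The perturbation is the usual one in the theory of non-expanding maps \cite{Ha}, applied to discs instead of points. We remove it by a stopping time argument modelled on \cite{PC1,Os,AG}. The geometric input is that tangent hyperplanes vary in a summable way. This replaces the euclidean estimate on steps used in \cite{Os}.

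\section{Proof of Theorem \ref{main}}

We use the following standard facts on bounded convex domains \cite{Le,Ab}. The distance $k$ is complete, its balls are convex, and it coincides with the Carath\'eodory distance. Any two points lie on a complex geodesic, that is, on the image of a holomorphic isometric embedding $\H\to\Omega$. In particular, a sequence of holomorphic maps $\H\to\Omega$ sending $1$ into a compact subset of $\Omega$ has a subsequence converging to a map into $\Omega$.

Let $\delta(z)$ be the euclidean distance from $z$ to $\partial\Omega$. On every bounded domain with $C^{1,\alpha}$ boundary one has \cite{FR}
\begin{equation}\label{depth}
\delta(z)\le Ce^{-r(z)}.
\end{equation}

For $\xi\in\partial\Omega$ let $\nu(\xi)$ be the outer unit normal, and set $\varphi_\xi(x):=(\xi-x,\nu(\xi))$, where $(\cdot,\cdot)$ is the hermitian product. This affine function maps $\Omega$ into $\H$, and its zero set in $\overline\Omega$ is the face $F$ containing $\xi$. The supporting real hyperplane at each boundary point is unique, so $\varphi_\xi$ depends only on $F$. We denote it by $\varphi_F$.

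For $z\in\Omega$ choose a nearest boundary point $\pi(z)$ and set $\Phi(z):=\varphi_{\pi(z)}$. We measure affine functions with the supremum norm on $\Omega$. The map $\xi\mapsto\varphi_\xi$ is continuous and $\varphi_{\pi(z)}(z)=\delta(z)$. It follows that $z_j\to F$ if and only if $r(z_j)\to\infty$ and $\Phi(z_j)\to\varphi_F$. In other words, the sets
$$U(\varepsilon,R):=\{z\in\Omega\colon r(z)>R,\ \|\Phi(z)-\varphi_F\|<\varepsilon\}$$
form a basis of neighbourhoods of $F$ in $\Omega$.

\begin{lemma}\label{stable}
There exists $\beta>0$ with the following property. For every $S>0$ there is a constant $C_S$ such that
$$k(z,w)\le S\quad\Longrightarrow\quad\|\Phi(z)-\Phi(w)\|\le C_Se^{-\beta r(z)}.$$
\end{lemma}

\begin{proof}
Write $\xi=\pi(z)$, $\eta=\pi(w)$, $\nu=\nu(\xi)$ and $\nu'=\nu(\eta)$. The Schwarz--Pick lemma for $\varphi_\xi\colon\Omega\to\H$ gives $|\varphi_\xi(w)|\le e^S\delta(z)$. Moreover $|w-\eta|=\delta(w)\le\Re\varphi_\xi(w)$. Hence
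$$|\varphi_\xi(\eta)|\le2e^S\delta(z).$$
Since the boundary is $C^{1,\alpha}$, there is a constant $M$ depending only on $\Omega$ such that $\eta+tv\in\overline\Omega$ whenever $t>0$, $|v|=1$ and $\Re(v,\nu')\le-Mt^\alpha$. If $\nu\ne\nu'$, take
$$v:=\frac{\nu-\nu'}{|\nu-\nu'|},\qquad a:=\frac{|\nu-\nu'|}{2},\qquad t:=(a/M)^{1/\alpha}.$$
Then $\Re(v,\nu')=-a$ and $\Re(v,\nu)=a$, so that
$$0\le\Re\varphi_\xi(\eta+tv)\le2e^S\delta(z)-ta.$$
Therefore $|\nu-\nu'|\le C\delta(z)^{\alpha/(1+\alpha)}$, with $C$ depending on $S$ and $\Omega$. Since
$$\varphi_\xi(x)-\varphi_\eta(x)=\varphi_\xi(\eta)+(\eta-x,\nu-\nu'),$$
the lemma follows from \eqref{depth}, with $\beta=\alpha/(1+\alpha)$.
\end{proof}

In particular, if $z_j\to F$ and $k(z_j,w_j)$ is bounded, then $w_j\to F$. The next lemma is a form of \cite[Theorem 4.1]{Z2}. We deduce it from Lemma \ref{stable} by the argument which Karlsson used for Floyd boundaries \cite{Ka}.

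\begin{lemma}\label{visible}
For every $\varepsilon>0$ there exists $B$ such that
$$\|\Phi(z)-\Phi(w)\|\ge\varepsilon\quad\Longrightarrow\quad k(z,w)\ge r(z)+r(w)-B.$$
Consequently, if $h$ is a horofunction at $F$ and $h(y_j)\to-\infty$, then $y_j\to F$.
\end{lemma}

\begin{proof}
Let $y$ minimize $r$ on a real geodesic from $z$ to $w$, and set $\rho:=r(y)$. At a point of the geodesic at distance $i$ from $y$ we have $r\ge\max(\rho,i-\rho)\ge(\rho+i)/3$. Cut both halves of the geodesic into unit segments, starting from $y$. Lemma \ref{stable} gives
$$\varepsilon\le2C_1\sum_{i\ge0}e^{-\beta(\rho+i)/3},$$
which bounds $\rho$ in terms of $\varepsilon$. Now $k(z,w)=k(z,y)+k(y,w)\ge r(z)+r(w)-2\rho$.

For the second statement, $h\ge-r$ gives $r(y_j)\to\infty$. If $\|\Phi(y_j)-\varphi_F\|>\varepsilon$ along a subsequence, the first statement gives $h(y_j)\ge r(y_j)-B$ along it, a contradiction.
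\end{proof}

The stopping time argument is contained in the following lemma, which involves no self-map.

\begin{lemma}\label{descent}
Let $U=U(\varepsilon,R_0)$ be a neighbourhood of a face $F$, and let $S,c>0$. For each $j$ let $(y^j_n)_{n\ge0}$ be a sequence in $\Omega$ such that $k(y^j_n,y^j_{n+1})\le S$ and
$$y^j_n\in U\quad\Longrightarrow\quad r(y^j_{n+1})\le r(y^j_n)-c.$$
Assume that $y_0^j\to F$. Then, up to a subsequence, there exist integers $N_j\to\infty$ such that the limits $x_n:=\lim_{j\to\infty}y^j_{N_j-n}$ exist in $\Omega$ for all $n\ge0$, and $x_n\to F$.
\end{lemma}

\begin{proof}
Set $D:=C_S/(1-e^{-\beta c})$ and choose $R>R_0$ with $De^{-\beta R}<\varepsilon/2$. For large $j$ we have $y^j_0\in U(\varepsilon/2,R)$. Suppose that $y^j_0,\dots,y^j_{n-1}\in U$. Then
\begin{equation}\label{linear}
r(y^j_i)\ge r(y^j_n)+c(n-i),\qquad 0\le i\le n,
\end{equation}
and summing the estimates of Lemma \ref{stable} we get
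\begin{equation}\label{drift}
\|\Phi(y^j_n)-\Phi(y^j_0)\|\le De^{-\beta r(y^j_n)}.
\end{equation}
If $r(y^j_n)>R$, this shows that $y^j_n\in U$ too. So the sequence stays in $U$, with $r$ dropping by at least $c$ at each step, until a first time $N_j$ at which $r(y^j_{N_j})\le R$. Both inequalities hold for all $n\le N_j$.

We have $N_j\ge(r(y^j_0)-R)/S\to\infty$, and $cn\le r(y^j_{N_j-n})\le R+nS$ for $n\le N_j$. A diagonal extraction yields the points $x_n$, with $r(x_n)\ge cn$. For large $j$ we have $k(x_n,y^j_{N_j-n})\le1$. Hence Lemma \ref{stable} and \eqref{drift} give
$$\|\Phi(x_n)-\varphi_F\|\le(C_1+D)e^{-\beta r(x_n)},$$
and so $x_n\to F$.
\end{proof}

We now solve the perturbed equation. Only the convexity of $\Omega$ is used in this step.

\begin{lemma}\label{resolvent}
Let $h$ be a horofunction with $h\circ f\le h+\log\mu$. There exists a holomorphic map $\gamma\colon\H\to\Omega$ such that, for every $0<\varepsilon<1$, the equation
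\begin{equation}\label{perturbed}
\psi(\mu s)=(1-\varepsilon)f(\psi(s))+\varepsilon\gamma(\mu s),\qquad s\in\H,
\end{equation}
has a holomorphic solution $\psi\colon\H\to\Omega$ with $h(\psi(s))\le\log s$ for all $s>0$.
\end{lemma}

\begin{proof}
Let $(z_j)$ define $h$, and let $\gamma_j$ be a complex geodesic with $\gamma_j(1)=p$ and $\gamma_j(e^{-r(z_j)})=z_j$. For $s>e^{-r(z_j)}$ we have $k(\gamma_j(s),z_j)-r(z_j)=\log s$. Hence a limit $\gamma$ of a subsequence of $(\gamma_j)$ satisfies
$$h(\gamma(s))=\log s,\qquad\forall s>0.$$
Since Kobayashi balls are convex, we also have
\begin{equation}\label{quasiconvex}
h((1-t)z+tw)\le\max\{h(z),h(w)\},\qquad z,w\in\Omega,\ 0\le t\le1.
\end{equation}

Consider the maps $\psi=(1-\varepsilon)u+\varepsilon\gamma$, where $u\colon\H\to\C^q$ is holomorphic with values in $\overline\Omega$. They all take values in $\Omega$. Let $\mathcal C$ be the set of those which satisfy $h(\psi(s))\le\log s$ for all $s>0$. The set $\mathcal C$ contains $\gamma$ and is convex by \eqref{quasiconvex}. By Montel's theorem and the continuity of $h$, it is compact for locally uniform convergence.

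Define
$$(T\psi)(s):=(1-\varepsilon)f(\psi(s/\mu))+\varepsilon\gamma(s).$$
For $\psi\in\mathcal C$ and $s>0$, Julia's inequality gives $h(f(\psi(s/\mu)))\le\log s$. Hence $T\psi\in\mathcal C$ by \eqref{quasiconvex}. The map $T\colon\mathcal C\to\mathcal C$ is continuous, so it has a fixed point by the Schauder--Tychonoff theorem.
\end{proof}

We can now prove Theorem \ref{main}. For (4)$\Rightarrow$(3) take $x_n:=\psi(\mu^{-n})$. The implication (3)$\Rightarrow$(2) follows from the definition of $\sigma(F)$. Assume (2), and choose $z_j\to F$ defining a horofunction $h$, with $k(z_j,f(z_j))\to\sigma(F)$. Then (1) follows from
$$k(f(z),z_j)\le k(z,z_j)+k(f(z_j),z_j).$$

It remains to prove (1)$\Rightarrow$(4). Since $F$ is repelling, there are $c>0$ and a neighbourhood $U$ of $F$ on which $r\circ f\le r-2c$. For $w\in\Omega$, the map $z\mapsto(1-\varepsilon)z+\varepsilon w$ is a holomorphic self-map of $\Omega$. It moves $p$ by a Kobayashi distance which tends to $0$ with $\varepsilon$, uniformly in $w$. Thus for all small $\varepsilon$,
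\begin{equation}\label{small}
r((1-\varepsilon)z+\varepsilon w)\le r(z)+c,\qquad\forall z,w\in\Omega.
\end{equation}
For large $j$, let $\psi_j$ be given by Lemma \ref{resolvent} with $\varepsilon=1/j$, and set
$$y^j_n:=\psi_j(\mu^n/j),\qquad n\ge0.$$
The Schwarz--Pick lemma gives $k(y^j_n,y^j_{n+1})\le\log\mu$. If $y^j_n\in U$, then \eqref{perturbed} and \eqref{small} give
$$r(y^j_{n+1})\le r(f(y^j_n))+c\le r(y^j_n)-c.$$
Finally $h(y^j_0)\le-\log j$, so $y^j_0\to F$ by Lemma \ref{visible}. Lemma \ref{descent} now provides integers $N_j$ and points $x_n\to F$.

The rescaled maps $\widetilde\psi_j(s):=\psi_j(\mu^{N_j}s/j)$ satisfy $\widetilde\psi_j(\mu^{-n})\to x_n$ for every $n\geq0$. A subsequence therefore converges to a holomorphic map $\psi\colon\H\to\Omega$ with $\psi(\mu^{-n})=x_n$. By \eqref{perturbed},
$$|\widetilde\psi_j(\mu s)-f(\widetilde\psi_j(s))|\le\frac{\operatorname{diam}\Omega}{j},$$
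and hence $\psi(\mu s)=f(\psi(s))$. If $s\to0$ non-tangentially, then $\psi(s)$ is at bounded distance from a point $x_n$ with $n\to\infty$. So $\psi(s)\to F$, which proves (4).

Suppose finally that $\log\mu=\sigma(F)$. The distance $k(\psi(t),\psi(\mu t))$ is at most $\log\mu$, and it is the displacement of a point tending to $F$ as $t\to0^+$. Hence it tends to $\log\mu$. Since $k$ is the Carath\'eodory distance, there are holomorphic functions $g_t\colon\Omega\to\H$ with
$$g_t(\psi(t))=1,\qquad k_\H\big(1,g_t(\psi(\mu t))\big)=k(\psi(t),\psi(\mu t)).$$
Every limit, as $t\to0^+$, of the self-maps $s\mapsto g_t(\psi(ts))$ of $\H$ preserves the distance between $1$ and $\mu$. It is therefore an automorphism. Now \eqref{isom} follows from
$$k_\H\big(g_t(\psi(ts)),g_t(\psi(ts'))\big)\le k(\psi(ts),\psi(ts'))\le k_\H(s,s').$$
This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{dw}}

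We treat the two classes of domains together. If $\Omega$ is pseudoconvex of finite type and complete hyperbolic, we set $\Phi(z):=z$, and $\varphi_F:=\xi$ for the ``face'' $F=\{\xi\}$. Forward orbits of a non-elliptic map converge to a single boundary point by \cite[Corollary 2.11]{BZ}.

Lemma \ref{stable} holds in this case too. Indeed, by \cite{Cho} there are $c,\kappa>0$ such that the Kobayashi length of a vector $v$ at $x$ is at least $c|v|\delta(x)^{-\kappa}$. If $k(z,w)\le S$, join $z$ to $w$ by a curve of Kobayashi length at most $S+1$. Along it $r\ge r(z)-S-1$, so by \eqref{depth} its euclidean length is at most $C_Se^{-\kappa r(z)}$. Lemmas \ref{visible} and \ref{descent} used only Lemma \ref{stable} and the fact that $(\Omega,k)$ is proper and geodesic. Hence they hold as well.

The statement of Theorem \ref{dw} does not depend on $p$. If $f$ is strongly elliptic, we take $p$ to be its fixed point. In that case the condition $F\ne F_0$ below is void.

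\begin{lemma}\label{repel}
Let $F\ne F_0$ be a face and let $S>0$. There exist $N\ge1$ and a neighbourhood $U$ of $F$ such that
$$z\in U,\quad k(z,f(z))\le S\quad\Longrightarrow\quad r(f^N(z))\le r(z)-1.$$
\end{lemma}

\begin{proof}
If $f$ is strongly elliptic, choose $N$ such that $f^N$ maps $\{r\le2\}$ into $\{r\le1\}$. For $r(z)\ge2$, let $z'$ be the point with $r(z')=2$ on a geodesic from $p$ to $z$. Then $r(f^N(z))\le1+k(z',z)=r(z)-1$.

If $f$ is non-elliptic, set $3\varepsilon:=\|\varphi_F-\varphi_{F_0}\|$ and take $B$ from Lemma \ref{visible}. Choose $N$ such that
$$r(f^N(p))\ge B+1,\qquad\|\Phi(f^N(p))-\varphi_{F_0}\|<\varepsilon.$$
Let $U:=U(\varepsilon/2,R)$, where $C_{NS}e^{-\beta R}<\varepsilon/2$. If $z\in U$ and $k(z,f(z))\le S$, then $k(z,f^N(z))\le NS$, and Lemma \ref{stable} gives $\|\Phi(f^N(z))-\varphi_F\|<\varepsilon$. By Lemma \ref{visible},
$$r(z)\ge k(f^N(z),f^N(p))\ge r(f^N(z))+r(f^N(p))-B\ge r(f^N(z))+1.\qedhere$$
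\end{proof}

We prove (1). Let $(x_n)$ be a non-constant backward orbit with step at most $S$. We first claim that $r(x_n)\to\infty$. Otherwise a subsequence $(x_{n_i})$ is relatively compact. If $f$ is strongly elliptic, then $x_m=f^{n_i-m}(x_{n_i})\to p$ for every $m$, and the orbit is constant. If $f$ is non-elliptic, then $r(f^{n_i}(p))\le r(x_0)+r(x_{n_i})$ is bounded. Both are impossible.

If $(x_n)$ converges to $F_0$ there is nothing more to prove. Otherwise, a subsequence converges to a face $F\ne F_0$. Take $N$ and $U=U(\varepsilon,R_0)$ from Lemma \ref{repel}. Given $0<\varepsilon'<\varepsilon$, choose $n$ such that
$$x_n\in U(\varepsilon'/2,R_0+NS),\qquad \frac{C_{NS}\,e^{-\beta r(x_n)}}{1-e^{-\beta}}<\frac{\varepsilon'}{2}.$$
Suppose that $r(x_{n+lN})\ge r(x_n)+l$ for $0\le l\le i$. Summing the estimates of Lemma \ref{stable}, we obtain
$$x_{n+(i+1)N}\in U(\varepsilon',R_0).$$
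Lemma \ref{repel} applied to this point gives $r(x_{n+(i+1)N})\ge r(x_{n+iN})+1$. By induction, all the points $x_{n+iN}$ lie in $U(\varepsilon',R_0)$. Another application of Lemma \ref{stable} gives $\limsup_m\|\Phi(x_m)-\varphi_F\|\le\varepsilon'$. Since $\varepsilon'$ is arbitrary, $x_m\to F$.

We prove (2). A backward orbit converging to $F$ has step at least $\sigma(F)$, by the definition of $\sigma(F)$. Conversely, assume that $\sigma(F)<\infty$, and choose $z_j\to F$ with $k(z_j,f(z_j))\to\sigma(F)$. Take $N$ and $U$ from Lemma \ref{repel} with $S=\sigma(F)+1$.

The function $z\mapsto k(z,f(z))$ does not increase along forward orbits. So for large $j$ the sequences $y^j_n:=f^{nN}(z_j)$ satisfy the hypotheses of Lemma \ref{descent}, with steps at most $NS$ and $c=1$. The resulting points $x_n\to F$ satisfy
$$f^N(x_{n+1})=x_n,\qquad k(x_n,f(x_n))\le\sigma(F).$$
Inserting the points $f^{N-1}(x_{n+1}),\dots,f(x_{n+1})$ between $x_n$ and $x_{n+1}$, we obtain a backward orbit of $f$ with step at most $\sigma(F)$. It converges to $F$ by Lemma \ref{stable}. This completes the proof of Theorem \ref{dw}.

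\section{Proof of Proposition \ref{flower}}

Write $a:=\log2$ and $\chi(t):=\exp(2-t^{-m})$, with $\chi(0)=0$. On $\Omega$ we have $|w|^m<1/2$, so $f$ is well defined using the principal branch. Since
$$\chi''(t)=m\,t^{-2m-2}\big(m-(m+1)t^m\big)\chi(t),$$
the increasing function $\chi$ is strictly convex for $t^m\le1/2$. Hence $|z|^2+\chi(|w|)$ is smooth and strictly convex on $\{|w|^m\le 1/2\}$, and $\Omega$ is strictly convex with smooth boundary.

We check that $f(\Omega)\subset\Omega$. This is clear at points with $zw=0$. Elsewhere put $v:=w^{-m}$. The domain is described by $|v|>L:=2-\log(1-|z|^2)$, and $f$ transforms $v$ into $v':=z^{-m}(v-a)$. Since $L-a>1$ and
$$\frac1{|z|}-1\ge\log\frac1{|z|}\ge\log\frac{2}{1+|z|^2},$$
we obtain, as required,
$$|v'|>\frac{L-a}{|z|}\ge L-a+\log\frac2{1+|z|^2}=2-\log(1-|z|^4).$$

The domain $\Omega$ is the unit ball of a norm $\mathfrak n$. With $p=0$ we thus have $r=\log\frac{1+\mathfrak n}{1-\mathfrak n}$. The map $f$ vanishes to second order at $0$, so the Schwarz lemma gives $\mathfrak n\circ f\le\mathfrak n^2$. Hence $f$ is strongly elliptic, and
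$$r-r\circ f\ge\log\frac{(1+\mathfrak n)^2}{1+\mathfrak n^2}.$$
The right hand side tends to $\log2$ at the boundary. On the other hand $k((t,0),(t^2,0))\to\log2$ as $t\to1^-$. Therefore $\sigma=\log\lambda=\log 2$ at $(1,0)$.

Let $z_n:=\exp(-2^{-n})$, so that $2^{-n-1}\le1-z_n^2\le2^{1-n}$. The points $(z_n,0)$ form a backward orbit with step $\log2$. For $v_0>0$ define
$$v_{n+1}:=a+z_{n+1}^mv_n,\qquad w_n:=v_n^{-1/m},\qquad y_n:=(z_n,w_n).$$
We have $\prod_{n\ge1}z_n^m=e^{-m}$ and $\sum_n n(1-z_{n+1}^m)<\infty$. Solving the linear recursion, we find a constant $C$ independent of $v_0$ such that
$$e^{-m}v_0-C\le v_n-na\le v_0,\qquad\forall n\ge0.$$
Fix $v_0$ so large that $\chi(w_n)=e^{2-v_n}\le(1-z_n^2)/4$ for all $n$. Then $(y_n)$ is a backward orbit in $\Omega$ converging to $(1,0)$. Moreover $\chi(w_n)$ is comparable to $2^{-n}$, and $v_n$ is comparable to $n+1$.

We show that $(y_n)$ has bounded step. If $|w-w_n|\le cw_n/v_n$, then $|w|^{-m}\ge v_n-mc$, and so $\chi(|w|)\le e^{mc}\chi(w_n)$. For a small $c>0$ independent of $n$, the domain $\Omega$ therefore contains the polydisc with centre $y_n$ and radii
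$$\big(c\,2^{-n},\;c\,w_n/v_n\big).$$
These radii are comparable for consecutive values of $n$. By convexity, every point of the segment $[y_n,y_{n+1}]$ is the centre of a polydisc in $\Omega$ with comparable radii. Since $v_{n+1}-v_n$ is bounded, the two components of $y_{n+1}-y_n$ are $O(2^{-n})$ and $O(w_n/v_n)$. Hence these segments have bounded Kobayashi length.

If $\omega^m=1$, the automorphism $(z,w)\mapsto(z,\omega w)$ commutes with $f$. We thus have $m+1$ backward orbits $(z_n,\omega w_n)$ with bounded step, where $\omega=0$ or $\omega^m=1$. By symmetry, it is enough to show that $k(y_n,(z_n,\omega w_n))\to\infty$ for $\omega\ne1$. Consider the pluriharmonic function
$$u_n(z,w):=1-z_n^2-\chi(w_n)-2z_n\Re(z-z_n)-\chi'(w_n)\Re(w-w_n).$$
By convexity, $u_n\ge1-|z|^2-\chi(|w|)>0$ on $\Omega$. We have $u_n(y_n)\le2^{1-n}$, while
$$u_n(z_n,\omega w_n)\ge(1-\Re\omega)\,w_n\chi'(w_n)=(1-\Re\omega)\,m\,v_n\chi(w_n)\ge c'n2^{-n}$$
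for some $c'>0$. By Harnack's inequality, $\log u_n$ is $1$-Lipschitz for $k$. Hence the distance is at least $\log n-O(1)$, which proves Proposition \ref{flower}.

\section{Proof of Proposition \ref{bidisc}}

We work in $\H^2$. The map will be such that, along a forward orbit coming from infinity, the two coordinates take turns in being the large one.

For $j\ge1$ set
$$\theta_j:=\tfrac14+2^{-j-2},\qquad\varepsilon_j:=\theta_j-\theta_{j+2},\qquad\theta_j^*:=\tfrac12(\theta_j+\theta_{j+1}).$$
Let $L_0:=4$. Given $L_{j-1}$, set $\eta_j:=L_{j-1}^{-2}$ and choose $L_j\ge L_{j-1}^3$ so large that
\begin{equation}\label{choice}
\frac{\theta_j}{1+1/L_j}\ge\theta_j^*,\qquad\frac{\eta_j}{20}\Big(\frac{\theta_j^*}{\theta_{j+1}}\Big)^{n_j}\ge L_{j-1}^3.
\end{equation}
Here $n_j$ is the least integer with $\theta_{j+1}^{n_j}L_j\le1$. The choice is possible because $n_j\to\infty$ as $L_j\to\infty$. Notice that $\sum_i\eta_i\le1/8$ and $L_j\sum_{i>j}\eta_i\le1$. Define
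$$G_j(u,v):=\frac{\varepsilon_j}{1/u+v/L_j^3}+\frac{\eta_j}{1/v+v/L_j^2},$$
$$f(z,w):=\Big(1+\frac z4+\sum_{j\ \mathrm{odd}}G_j(z,w),\ \ 1+\frac w4+\sum_{j\ \mathrm{even}}G_j(w,z)\Big).$$
Each $G_j$ maps $\H^2$ into $\H$, and the series converge locally uniformly.

The quadrant $[1,\infty)^2$ is invariant. On it, each coordinate is multiplied by at least $1/4$ under $f$, and the function $M:=\max(z,w)$ satisfies
\begin{equation}\label{max}
M/4\le M\circ f\le1+M/2.
\end{equation}
By Brouwer's theorem, $f$ has a fixed point in $[1,4]^2$. Since $f-(1,1)$ maps $\H^2$ into $\H^2$, the differential of $f$ strictly contracts the Kobayashi metric. So the fixed point is attracting, and $f$ is strongly elliptic by Montel's theorem and the identity principle.

For a given $j$, write $(u,v)=(z,w)$ if $j$ is odd and $(u,v)=(w,z)$ if $j$ is even. Consider the compact subsets of $[1,\infty)^2$
$$P_j:=\{M\le L_j,\ u\ge\eta_jL_j/5\},\qquad Q_j:=\{L_{j-1}^3\le u\le L_j,\ v\le6\}.$$

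\begin{lemma}\label{turns}
Let $j\ge2$. Every forward orbit starting in $P_j$ visits $Q_j$, and later $P_{j-1}$.
\end{lemma}

\begin{proof}
We denote the coordinates of the image of $(u,v)$ by $(u',v')$. By \eqref{max}, the orbit stays in $\{M\le L_j\}$. On this set $uv/L_i^3\le1/L_j$ for all $i\ge j$. Since $\frac14+\varepsilon_j+\varepsilon_{j+2}+\dots=\theta_j$, the first condition in \eqref{choice} gives $u'\ge\theta_j^*u$. For $0\le n\le n_j$, the $u$-coordinate after $n$ steps is therefore at least
$$\frac{\eta_jL_j}{5}(\theta_j^*)^{n_j}\ge\frac{\eta_j}{20}\Big(\frac{\theta_j^*}{\theta_{j+1}}\Big)^{n_j}\ge L_{j-1}^3.$$
The coordinate $v'$ involves the terms $G_i(v,u)$ with $i\not\equiv j$ modulo $2$. For $i>j$ we use $G_i(v,u)\le\varepsilon_iv+\eta_iu$. For $i<j$ and $u\ge L_{j-1}^3$ we use
$$G_i(v,u)\le(\varepsilon_iL_i^3+\eta_iL_i^2)/u\le\varepsilon_i+\eta_i.$$
Thus $v'\le3+\theta_{j+1}v$ during the first $n_j$ steps. After these steps $v\le\theta_{j+1}^{n_j}L_j+5\le6$, and the orbit is in $Q_j$.

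From now on we use instead $G_i(v,u)\le\varepsilon_iv+\eta_iL_i/2$ for $i<j$. This gives
$$v'\le2+\tfrac38v+\tfrac1{16}L_{j-1},$$
so $v$ remains at most $L_{j-1}$. By \eqref{max} there is a first time at which $u\le L_{j-1}$, and at that time $u>L_{j-1}/4$. The next point of the orbit satisfies $M\le L_{j-1}$ and
$$v'\ge\frac{\eta_{j-1}}{1/u+u/L_{j-1}^2}\ge\frac{\eta_{j-1}L_{j-1}}5.$$
The roles of the two coordinates are exchanged for the index $j-1$, so this point lies in $P_{j-1}$.
\end{proof}

For $J\ge2$ consider the forward orbit of $(L_J,L_J)\in P_J$. Both coordinates of $f(L_J,L_J)$ lie in $[L_J/4,L_J]$. So the first step of the orbit is at most $\log4$, and hence so are all its steps. Let $N_J$ be the first time at which $M\le4$. By \eqref{max} we have $N_J\to\infty$, and the point reached at time $N_J-n$ lies in $[1,4^{n+1}]^2$. Letting $J\to\infty$ along a diagonal subsequence, these points converge to a backward orbit $(x_n)$ with step at most $\log4$.

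Fix $j\ge2$. By Lemma \ref{turns}, the orbit of $(L_J,L_J)$ visits $Q_j$ whenever $J\geq j$. By \eqref{max}, it does so before time $N_J$, and at most $O(\log L_j)$ steps before it. Hence $(x_n)$ meets the compact set $Q_j$.

Taking $j$ odd, and then $j$ even, we see that $(x_n)$ has a limit point in $\{\infty\}\times[1,6]$ and another in $[1,6]\times\{\infty\}$. After a Cayley transform these become boundary points $(1,b)$ and $(b',1)$ of the bidisc, with $|b|,|b'|<1$. Their midpoint is an interior point, so no convex subset of the boundary contains both. This proves Proposition \ref{bidisc}.

\end{document}
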